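\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\h}{\tfrac12}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Bessel periods for GSpin groups]{Bessel periods and central $L$-values for non-generic representations of $\mathrm{GSpin}$ groups}
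\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-zero Bessel period on a pair of $\GSpin$ groups forces the tensor product $L$-function not to vanish at the centre, for cuspidal representations with generic weak transfers. The representations need not be generic or tempered, and the groups need not be quasi-split. For tempered representations, subject to a condition on the outer automorphism, we also prove a formula of Ichino--Ikeda type in every rank and corank. Its local factors are defined purely locally, but we do not evaluate them. No endoscopic classification is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Non-vanishing of central values}
This paper has two aims. One is to free the implication ``non-zero period $\Rightarrow$ non-zero $L$-value'' for $\GSpin$ groups from the hypothesis of genericity. The other is to replace this implication by an identity.

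Fix a number field $F$, with adeles $\A$, and a non-trivial character $\psi$ of $F\backslash\A$. For a quadratic space $U$ put $G(U)=\GSpin(U)$, and write $H$ for the hyperbolic plane. We call $(V,W)$ a \emph{Bessel pair} if one of the two spaces is the orthogonal sum of the other, a line, and some copies of $H$. We assume that both have dimension at least $2$ and that neither is $H$. Their Witt indices are arbitrary.

Let $\pi$ and $\sigma$ be irreducible unitary cuspidal representations of $G(V)(\A)$ and $G(W)(\A)$ on which the central $\GL_1$ acts by the same character $\omega$. We take the Bessel period $\PP(\varphi,\varphi')$ to be linear in $\varphi\in\pi$ and antilinear in $\varphi'\in\sigma$, so the relevant $L$-function is $L(s,\pi\times\sigma^\vee)$. A \emph{weak transfer} of $\pi$ is an isobaric representation of a general linear group with the same Satake parameters almost everywhere. It is \emph{generic} if its cuspidal summands are unitary.

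\begin{theorem}\label{A}
Suppose that $\pi$ has a generic weak transfer $\tau=\tau_1\boxplus\dots\boxplus\tau_r$. Suppose that, for large $S$, no $L^S(s,\tau_i\times\sigma^\vee)$ has a pole at $s=\frac32$; this is automatic if $\sigma$ has a generic weak transfer or is tempered almost everywhere. If $\PP\neq0$ on $\pi\times\sigma$, then
\[L(s,\pi\times\sigma^\vee)=\prod_iL(s,\tau_i\times\sigma^\vee)\]
does not vanish at $s=\h$. If moreover $\sigma$ is tempered and has a weak transfer $\tau'$, then the Rankin--Selberg value $L(\h,\tau\times\tau'^\vee)$ is non-zero.
\end{theorem}

The ramified factors are defined through the Langlands classification; see Section~\ref{s:A}. Cai, Friedberg and Kaplan \cite{CFK} showed that every cuspidal representation of a split $\GSpin$ group has a weak transfer. This gives a statement with no hypothesis on transfers.

\begin{corollary}\label{Acor}
Let $G(V)$ and $G(W)$ be quasi-split, and let $\pi,\sigma$ be tempered. If $\PP\ne0$ on $\pi\times\sigma$, then $L^S(s,\pi\times\sigma^\vee)$ is meromorphic and does not vanish at $s=\h$. It is holomorphic there if both groups are split.
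\end{corollary}

This is one direction of the conjecture of Gan, Gross and Prasad \cite{GGP} for $\GSpin$ groups. Yan proved it for globally generic representations of quasi-split groups \cite[Theorem 1.3]{Y}, and anticipated an extension to non-generic representations of split groups. In \cite{Y26} Yan treats $(\GSpin_{2n+1},\GSpin_2)$ for representations nearly equivalent to generic ones, and obtains a converse within the near equivalence class. For special orthogonal and unitary groups the implication is a theorem of Jiang and Zhang \cite{JZ20}, who use the endoscopic classification. Like these authors, we follow the idea of Ginzburg, Jiang and Rallis \cite{GJR} of detecting the central value by a pole of an Eisenstein series.

\subsection{A formula for the Bessel period}
Now let $\dim V$ be even; either space may be the larger. Let $\theta$ be the automorphism of $G(V)$ induced by a reflection. We make two assumptions.
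\begin{itemize}
\item[(H1)] $\pi$ and $\sigma$ are tempered. They have weak transfers $\tau=\boxplus_{i=1}^r\tau_i$ and $\tau'=\boxplus_{j=1}^{r'}\tau'_j$ with distinct tempered cuspidal summands, and all the functions $L^S(s,\tau_i,\Sym^2\otimes\omega^{-1})$ and $L^S(s,\tau'_j,\wedge^2\otimes\omega^{-1})$ have a pole at $s=1$.
\item[(H2)] $\pi^\theta\not\cong\pi$.
\end{itemize}
Apart from temperedness, (H1) is known for generic representations \cite{AS}. Condition (H2) holds whenever $\omega_v(-1)=-1$ for some $v$. Indeed, the product $\zeta$ of an orthogonal basis of $V$ is central in $G(V)$, and $\theta(\zeta)=-\zeta$. In that case no twist of $\pi$ comes from $\SO(V)$.

Write the $\sigma$-isotypic space of cusp forms as an orthogonal sum $\sigma_1\oplus\dots\oplus\sigma_m$ of irreducible representations. Fix isometries $\otimes\pi_v\cong\pi$ and $\otimes\sigma_v\cong\sigma_n$, and let $\varphi'_n\in\sigma_n$ be the image of $\otimes\varphi'_v$.

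\begin{theorem}\label{B}
Fix $V$, $W$, $\psi$ and the Haar measures. There are local forms $\beta_v$, depending only on $(\pi_v,\sigma_v,\tau_v,\tau'_v)$ and given in Definition~\ref{beta}, with the following property. Assume \textup{(H1)} and \textup{(H2)}, and let $S$ be a finite set of places outside which all data are unramified. If $\varphi=\otimes\varphi_v$ and $\otimes\varphi'_v$ are spherical unit vectors outside $S$, then
\[
\sum_{n=1}^m|\PP(\varphi,\varphi'_n)|^2=\frac1{2^{r+r'}}\,
\frac{L^S(\h,\tau\times\tau'^\vee)}{L^S(1,\tau,\wedge^2\otimes\omega^{-1})\,L^S(1,\tau',\Sym^2\otimes\omega^{-1})}\prod_{v\in S}\beta_v(\varphi_v,\varphi'_v).
\]
\end{theorem}

The denominator is the product of the two adjoint $L$-values. The period is not assumed to be non-zero, so the formula also gives information in the converse direction.

\begin{corollary}\label{Bcor}
Assume \textup{(H1)} and \textup{(H2)}.
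\begin{enumerate}
\item $\PP\neq0$ on some $\pi\times\sigma_n$ if and only if $L(\h,\tau\times\tau'^\vee)\ne0$ and $\beta_v\ne0$ for all $v\in S$.
\item Consider all such pairs which are unramified outside $S$ and have prescribed data $(\pi_v,\sigma_v,\tau_v,\tau'_v)_{v\in S}$. If one of them has a non-zero period, then for each of them $\PP\ne0$ on some $\pi\times\sigma_n$ if and only if $L(\h,\tau\times\tau'^\vee)\ne0$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem~\ref{B} falls short of the refined conjecture of Ichino and Ikeda \cite{II}, formulated for $\GSpin$ groups in corank one by Emory \cite{E}. Each $\beta_v$ is a multiple of $|b_v|^2$, where $b_v$ is the local Bessel functional. We do not prove that $\beta_v$ is the integral of matrix coefficients, nor that $b_v\ne0$ implies $\beta_v\ne0$. What the theorem shows is that, under (H1) and (H2), the rest of the conjecture is a local problem.
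\end{remark}

Emory proved her conjecture for $(\GSpin_{n+1},\GSpin_n)$ with $n=2,3$, and in part for $n=4$. A reduction of the above kind was obtained by Lapid and Mao \cite{LM} for Whittaker coefficients on metaplectic groups. A relative trace formula for the orthogonal case is proposed in \cite{MaoWan}.

Our proof computes two successive Bessel coefficients of a residual representation in two ways. That two successive descents return a constant term goes back to Ginzburg, Rallis and Soudry \cite{GRS}, and the arrangement we use is modelled on that of Ginzburg, Jiang and Soudry \cite{GJS} for symplectic groups. The main difficulty is that the first descent may contain cusp forms, and we have no multiplicity formula with which to control them. We show that a cusp form of the offending type would produce a double pole of a rank one intertwining operator.

\subsection{Organization of the paper}
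Section~\ref{s:pre} fixes notation. Section~\ref{s:RS} extends the integrals of \cite{Y} to all quadratic spaces, and Section~\ref{s:A} proves Theorem~\ref{A}. Section~\ref{s:F} contains two identities between Fourier coefficients, which Section~\ref{s:res} applies to residual representations. Theorem~\ref{B} is proved in Section~\ref{s:B}.

\section{Preliminaries}\label{s:pre}

\subsection{The $\GSpin$ groups}
We identify unipotent subgroups of $G(U)$ with their images in $\SO(U)$, and $\mathfrak{so}(U)$ with $\wedge^2U$ by $(x\wedge y)z=(y,z)x-(x,z)y$. Let $P_p$ be the stabilizer of an isotropic $p$-plane, and $\CT_p$ the constant term along it. The Levi subgroup of $P_k\subset G(U\oplus H^k)$ is identified with $\GL_k\times G(U)$ as in \cite[\S1]{CFK}. We write $\varrho[s]=\varrho|\det|^s$, and use $\times$ and $\rtimes$ for normalized induction. The long Weyl element takes $\varrho\otimes\mu$ to $\varrho^\vee\omega\otimes\mu$, except that $\mu$ becomes $\mu^\theta$ when $k$ is odd and $\dim U$ is even.

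The central $\GL_1$ always acts by $\omega$. Representations are smooth, and automorphic functions have uniform moderate growth. Measures on $G(U)(\A)/\A^\times$ are products of local ones, and $\langle\,,\rangle$ is the Petersson product. The set $S$ is finite and contains the archimedean places. Outside $S$ all spaces, bases, characters and representations in use are unramified, the weak transfers match, and the hyperspecial subgroups $K_v$ have volume one. Put $K^S=\prod_{v\notin S}K_v$.

\subsection{Bessel coefficients and periods}
A \emph{chain of length $j$} is a sequence $e_1,\dots,e_{j+1}$ of independent, mutually orthogonal vectors of which the first $j$ are isotropic. Put $E_i=\langle e_1,\dots,e_i\rangle$. The chain determines the group $N_j$ with Lie algebra $\sum_{i\le j}e_i\wedge E_i^\perp$, and the character
\[\exp(e_i\wedge x)\mapsto\psi((x,e_{i+1})).\]
If $w=e_{j+1}$ is anisotropic, the associated Fourier coefficient is the Bessel coefficient $\D_j$, or simply $\D$. We restrict it to the $\GSpin$ group of the complement of $Fw\oplus H^j$. Over a $p$-adic field $\D_j$ denotes the twisted Jacquet module. The assertion $\D_j=0$ refers to all such chains.

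The period $\PP(\varphi,\varphi')$ is $\langle\D\varphi,\varphi'\rangle$ or $\langle\varphi,\D\varphi'\rangle$, according to which space is larger. By Witt's theorem, changing the chain or the embedding only translates $\varphi,\varphi'$ by rational elements. Here determinants are adjusted by a reflection of the smaller space and by $-1$ on the odd-dimensional space. Local Bessel functionals are unique up to scalars \cite{Yu}.

\subsection{Intertwining operators}
Let $\rho_U$ be $\Sym^2\otimes\omega^{-1}$ if $\dim U$ is odd and $\wedge^2\otimes\omega^{-1}$ otherwise. Let $\mu$ be a cuspidal representation of $G(U)(\A)$. On $K^S$-fixed sections of $\varrho[s]\rtimes\mu$ the standard operator is
\begin{equation}\label{M}
M(s,\varrho\otimes\mu)=\frac{L^S(s,\varrho\times\mu^\vee)L^S(2s,\varrho,\rho_U)}{L^S(s+1,\varrho\times\mu^\vee)L^S(2s+1,\varrho,\rho_U)}\bigotimes_{v\in S}M_v(s),
\end{equation}
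and these $L$-functions are meromorphic \cite{L}. We use the following facts, in which $\varrho,\varrho'$ are unitary cuspidal.
\begin{itemize}
\item[(E1)] In $\mathrm{Re}\,s>0$ the poles of $M(s,\varrho\otimes\mu)$ are simple. A real pole occurs only if the Weyl element fixes $\varrho\otimes\mu$ \cite[IV.3]{MW}.
\item[(E2)] In $\mathrm{Re}\,s\ge0$ the operator on $\varrho[s]\times\varrho'$ has a pole only where $\varrho[s]\cong\varrho'[1]$. It is unitary on $\mathrm{Re}\,s=0$ \cite{MW89}.
\item[(E3)] An Eisenstein series with cuspidal data is no more singular than the operators in its constant terms \cite[IV.1]{MW}. This also holds for smooth sections \cite{La}.
\item[(E4)] The partial Rankin--Selberg and twisted symmetric and exterior square $L$-functions are finite and non-zero for $\mathrm{Re}\,s>1$. At $s=1$ they do not vanish and have at most simple poles \cite{JS81,Sh97}.
\end{itemize}

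\section{The global zeta integrals}\label{s:RS}

Let $(U,U')$ be a Bessel pair, and let $\mu,\nu$ be cuspidal representations of $G(U)(\A)$ and $G(U')(\A)$. Let $\varrho$ be an isobaric sum of unitary cuspidal representations, of total rank $k$, realized by Eisenstein series and identified with its Whittaker model. Suppose that $\dim U+2k>\dim U'$, so that $U\oplus H^k\cong U'\oplus Fw\oplus H^j$ for some $j$.

\begin{theorem}\label{RS}
For $K^S$-fixed $f_s\in\varrho[s]\rtimes\mu$ and $\phi\in\nu$ we have
\begin{equation}\label{eRS}
\langle\D\Eis(f_s),\phi\rangle=\frac{L^S(s+\h,\varrho\times\nu^\vee)}{L^S(s+1,\varrho\times\mu^\vee)L^S(2s+1,\varrho,\rho_U)}\,Z_S(s,f,\phi),
\end{equation}
where $Z_S$ depends linearly on the Bessel period of $(\mu,\nu)$. If that period is $p\prod_{v\in S}b_v$ on $K^S$-fixed vectors, then $Z_S=p\prod_{v\in S}Z_v(s,f_v,\phi_v;b_v)$ for factorizable data. If $b_v\neq0$ and $s_0\in\mathbb C$, there are $\phi_v$ and a holomorphic section $f_v$ for which $Z_v$ is entire and non-zero at $s_0$.
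\end{theorem}

For quasi-split groups this is \cite[Theorem 1.1 and Proposition 5.9]{Y}, and for special orthogonal groups it is in \cite{JZ14,JZ20}. We check that the Witt index plays no role.

\begin{proof}
The Eisenstein series is a sum over isotropic $k$-planes $X$, which we group into orbits of $R=G(U')N_j$. An orbit contributes nothing if the character of $N_j$ is non-trivial on its intersection with the nilradical $X\wedge X^\perp$.

Suppose $X\cap E_j\ne0$. Take the largest $i\le j$ with $X\cap E_i\ne X\cap E_{i-1}$, and move $X$ so that $e_i\in X$. Then $e_{i+1}\notin X+E_i$, by maximality if $i<j$, and because $w$ is anisotropic if $i=j$. So some $y\in X^\perp\cap E_i^\perp$ has $(y,e_{i+1})\neq0$, and $e_i\wedge y$ kills the orbit.

Now let $X\cap E_j=0$, and let $X'$ be the image of $X\cap E_j^\perp$ in $U'\oplus Fw$. If $0\ne X'\subset U'$, the term is invariant under the unipotent radical of the stabilizer of $X'$ in $G(U')$, and it vanishes because $\phi$ is cuspidal. Otherwise we repeat the last paragraph with $X$ and $X^\perp$ exchanged. If $X'\not\subset U'$, it shows that $X^\perp\cap E_j=0$. If $X'=0$, it shows that the jumps of $X^\perp\cap E_i$ form a final segment of $\{1,\dots,j\}$. In both cases $X$ lies in the open orbit, which is a single rational orbit by Witt's theorem.

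The rest of the unfolding \cite[\S\S3.3--3.4]{Y} consists of changes of variables and the Fourier expansion of $\phi$ along a mirabolic subgroup, and applies unchanged. The local integral is the integral over the open orbit of $\Psi_s$ applied to translates of $f_v$ and $\phi_v$, where
\[\Psi_s(\mathsf W\otimes u,\phi_v)=\int\mathsf W(\mathrm{diag}(h,1))\,b_v(u,\nu_v(h)\phi_v)\,|\det h|^{s+c}\,dh.\]
Here $c$ is a constant and $h$ runs over $\GL_{k-j-1}$ modulo its maximal unipotent subgroup. There is no integration if $k\le j+1$.

Outside $S$ the groups are quasi-split, and we quote the unramified computation \cite[Theorem 4.2]{Y}. It rests on that of Jiang, Soudry and Zhang, recorded in \cite{JZ14}. It normalizes $b_v$ by its value on the spherical vectors, which is non-zero when $b_v\ne0$; see also \cite{KMS}. This gives \eqref{eRS}.

For the last assertion, the Kirillov model of $\varrho_v$ contains all smooth compactly supported functions \cite{GK,J10}. So we can make $\Psi_s(\mathsf W\otimes u,\cdot)$ entire, and non-zero at $(s_0,\phi_v)$. Choose a small submanifold of $R(F_v)$ through $1$, transversal to the stabilizer of $X$. Let $f_v$ be supported on its image in the open orbit, and equal there to $\mathsf W\otimes u$ times a sufficiently concentrated bump function.
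\end{proof}

\section{Application to the non-vanishing of central values}\label{s:A}

\subsection{The ramified factors}
Let $\varrho$ be unitary cuspidal and $v\in S$. Write $\varrho_v=\times_a\,\varrho_a[y_a]$ with $\varrho_a$ tempered and $|y_a|<\h$. Up to an outer automorphism, $\sigma_v$ is the Langlands quotient of $\delta_1[x_1]\times\dots\times\delta_t[x_t]\rtimes\sigma_0$, with $\delta_j,\sigma_0$ tempered and $x_j>0$. Put
\[L(s,\varrho_v\times\sigma_v^\vee)=\prod_aL(s+y_a,\varrho_a\times\sigma_0^\vee)\prod_{a,j}L(s+y_a-x_j,\varrho_a\times\delta_j^\vee)L(s+y_a+x_j,\varrho_a\times\delta_j\omega_v^{-1}).\]
Of the tempered factors $L(s,\varrho_a\times\sigma_0^\vee)$ we require only that they be holomorphic and non-zero for $\mathrm{Re}\,s>0$. Their choice does not affect the order at $s=\h$. For generic $\sigma_v$ this is Shahidi's definition \cite{Sh90}.

\begin{lemma}\label{loc}
$M_v(s)/L(s,\varrho_v\times\sigma_v^\vee)$ is holomorphic at $s=\h$.
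\end{lemma}

\begin{proof}
Lift $M_v(s)$ to the representation induced from all the tempered data, and factor it into rank one operators. Near $s=\h$ these converge, except possibly those on $\varrho_a[z]\times\delta_j$ with $z=s+y_a-x_j$. Call such an operator $M(z)$, and let $\mathrm{Re}\,z\le0$. Its target is then a standard module, which injects into its Whittaker model \cite{JS83,J09}. Up to sign, $\gamma(z,\varrho_a\times\delta_j^\vee)M(z)$ preserves Jacquet integrals \cite{Sh90}, and these are entire. So this product is holomorphic. Dividing it by $\epsilon(z)L(1-z,\varrho_a^\vee\times\delta_j)$, we find that $M(z)/L(z,\varrho_a\times\delta_j^\vee)$ is holomorphic.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Fix $i$. Apply Theorem~\ref{RS} with $\mu=\sigma$, $\nu=\pi$ and
\[\varrho=\tau_i\boxplus|\cdot|^{t_1}\boxplus\dots\boxplus|\cdot|^{t_N},\]
where $N$ is large and the $t_j$ are purely imaginary and in general position. Every $L$-function in \eqref{eRS} that involves some $t_j$ is finite and non-zero at $s=\h$. Every rank one operator that involves some $t_j$ is holomorphic there. By (E1) and (E3), $\Eis(f_s)$ has at most a simple pole at $\h$, and has one only if $M(s,\tau_i\otimes\sigma)$ does.

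Let $d\ge0$ be the order of vanishing of $L^S(s,\tau_i\times\sigma^\vee)$ at $\frac32$. The function $L^S(s+\h,\tau_i\times\tau^\vee)$ has a pole at $\h$. Since $\PP\ne0$, the right side of \eqref{eRS} has a pole of order at least $1+d$ for suitable data. Hence $d=0$, and $M(s,\tau_i\otimes\sigma)$ has a pole at $\h$. By \eqref{M} and Lemma~\ref{loc}, so does
\[L(s,\tau_i\times\sigma^\vee)\,L^S(2s,\tau_i,\rho_W).\]
The second factor has at most a simple pole, so the first does not vanish.

If $\sigma$ is tempered, the factors at $S$ are finite at $\h$. Thus $L^S(s,\tau\times\sigma^\vee)$ does not vanish there, which gives the last assertion. \qed

\begin{proof}[Proof of Corollary~\ref{Acor}]
The statement is symmetric, so let $\dim V$ be odd. Then $G(V)$ is split, and $\pi$ has a weak transfer by \cite{CFK}. Its summands are unitary because the Satake parameters are. Now apply Theorem~\ref{A}. If $G(W)$ is split too, the $L$-function is a Rankin--Selberg $L$-function of general linear groups, and so is holomorphic at $\h$.
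\end{proof}

\section{Two identities between Fourier coefficients}\label{s:F}

\subsection{Transforms}
We recall the exchange of roots \cite[Lemma 7.1]{GRS}. Let $CXY$ be a unipotent group and $\psi_C$ a character of $C(F)\backslash C(\A)$. Suppose that $X,Y$ normalize $(C,\psi_C)$ and are abelian modulo $C$, that $[X,Y]\subset C$, and that $\psi_C([x,y])$ is a perfect pairing between them modulo $C$. Then the coefficients $\F$ along $CY$ and $\F'$ along $CX$ satisfy
\begin{equation}\label{T}
\F(\eta)=\int_{Y(\A)}\F'(y\cdot\eta)\,dy .
\end{equation}

More generally, we call $\F$ a \emph{transform} of $\F'$ if it is obtained by finitely many integrations \eqref{T} of the following kind. The functional $\F'(y\,\cdot)$ is equivariant under a fixed unipotent group $X$, by a character $\chi_y$, and $y\mapsto\chi_y$ is a closed embedding of varieties.

The same integrals apply to any continuous local functional with the equivariance of $\F'$. Smoothness under $X$ makes the integrand rapidly decreasing. For $v\notin S$ and $K_v$-fixed vectors, it confines $y$ to $Y(\mathcal O_v)$. So transforms preserve Euler products and introduce no factor outside $S$. Replacing $\eta$ by $x\cdot\eta$ and using Fourier inversion shows that \emph{local transforms are injective}.

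\subsection{Constant terms}
The first identity is a form of \cite[Chapter 7]{GRS}. Hypotheses on $\eta$ are understood to hold for all its translates.

\begin{lemma}\label{CT}
Suppose that $\D_j\CT_q\eta=0$ for all $j>\ell$ and $q\ge0$. Then $\CT_p\D_\ell\eta$ is a transform of $\D_\ell\CT_p\eta$. The transform commutes with the Levi subgroup, except that it twists the normalized action of $\GL_p$ by $|\det|^{1/2}$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{\ell+1}=w$ be the chain and $B$ the isotropic $p$-plane. Stars denote dual vectors, with $e_{\ell+1}^*=w/(w,w)$. For $d=\ell,\dots,1$ in turn, exchange $e_d\wedge B^*$ for $B\wedge e_{d+1}^*$. The resulting coefficient $\F_{p,\ell}$ is $\D_\ell\CT_p$ with the integration over $B\wedge e_1^*$ omitted.

Expand along that group. Its non-trivial characters are conjugate under $\GL(B)(F)$ to one which prolongs the chain by a vector of $B$. The same holds for any length $j$, so $\F_{p,j}$ is $\D_j\CT_p$ plus a sum of translates of $\F_{p-1,j+1}$. By induction on $p$ we get $\F_{p,j}\eta=0$ for $j>\ell$. Hence $\F_{p,\ell}\eta=\D_\ell\CT_p\eta$.

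The square roots of the two modulus characters differ by $|\det|^{\ell+1/2}$, and the exchanges contribute the Jacobian $|\det|^{-\ell}$.
\end{proof}

\subsection{Two successive Bessel coefficients}
Let $a=2\ell+2$, and write
\begin{equation}\label{spaces}
V_2=V\oplus Fw'\oplus H^{\ell+1},\qquad V_3=V_2\oplus Fw\oplus H^\ell=V\oplus H^a,
\end{equation}
where $(w,w)=-(w',w')$. For an automorphic function $\eta$ on $G(V_3)(\A)$, let $\eta^{\rm Wh}$ be the Whittaker coefficient on $\GL_a$ of $\CT_a\eta$.

\begin{lemma}\label{DD}
Suppose that $\D_j\eta=0$ for $j>\ell$ and $\CT_p\eta=0$ for $p>a$. Then $\D_{\ell+1}\D_\ell\eta$ is the sum of two terms. The first is a $G(V)$-equivariant transform of $\eta^{\rm Wh}$, for a certain Lagrangian flag in $H^a$. The second is the same for the image of this flag under an element of $\mathrm O(H^a)$ of determinant $-1$.
\end{lemma}

\begin{proof}
Let the two chains be $e_1,\dots,e_{\ell+1}=w$ and $f_0,\dots,f_{\ell+1}=w'$. Let $L$ be the span of their isotropic members. The groups in Steps 1 and 2 contain $\exp(L\wedge(L\oplus V))$, on which the character is trivial. Modulo this subgroup they are groups of matrices, with entries $(u|u')=u\wedge u'^*$. Here $u,u'$ are members of the chains and $u\in L$.

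\emph{Step 1.} Let $\NN_d(e,f)$ consist of the entries $(e_i|e_j)$ and $(f_i|f_j)$ with $i<j$, the entries $(e_i|f_j)$ with $i-j<d$, and the entries $(f_j|e_i)$ with $i-j>d$. Its character is supported on the $(e_i|e_{i+1})$ and $(f_j|f_{j+1})$. The coefficient $\D_{\ell+1}\D_\ell$ is the one along $\NN_{\ell+1}(e,f)$.

To pass from $\NN_{d+1}$ to $\NN_d$ we exchange the $Y_j=(e_{j+d}|f_j)$ for the $X_j=(f_j|e_{j+d+1})$, for those $j$ for which $Y_j$ exists. These are simple roots for the order $\dots,e_{j+d},f_j,e_{j+d+1},\dots$. The root $Y_j$ pairs with $X_j$ and $X_{j-1}$ only, so the pairing is triangular and perfect. We arrive at $\NN_0(e,f)$ with the single entry $(f_0|e_1)$ missing. Expand along that entry, indexing its characters by $\lambda\in F$.

\emph{Step 2.} Put $x_0=f_0$ and $x_i=f_i+\lambda e_i$ for $1\le i\le\ell+1$. Put $y_i=e_i$ if $\lambda^2\ne1$, and $y_i=f_i-\lambda e_i$ otherwise. The term indexed by $\lambda$ is the coefficient along $\NN_0(x,y)$. By the same exchanges in reverse, it is a transform of the coefficient along $\NN_\ell(x,y)$. The latter has as an inner integral the coefficient of the chain $x_0,\dots,x_{\ell+1}$, which has length $\ell+1$. Since
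\[(x_{\ell+1},x_{\ell+1})=(1-\lambda^2)(w',w'),\]
only $\lambda=\pm1$ survive. These two terms are interchanged by the isometry which is $-1$ on $Fw\oplus H^\ell$ and $1$ on $V_2$.

\emph{Step 3.} Let $\lambda=1$. We extend $(z_1,\dots,z_{\ell+2})=(x_0,\dots,x_{\ell+1})$ to a Lagrangian basis $z_1,\dots,z_a$ by suitable multiples of $y_\ell^*,\dots,y_1^*$.

For $\ell+1\le q\le a-1$ put $n=a-q-1$. Let $\F_q$ be the coefficient of the chain $z_1,\dots,z_{q+1}$, followed by integration over the stabilizer of $z_{q+1}$ in the group of the chain $y_1,\dots,y_{n+1}$, against the character of that chain. The second group is taken in the complement of the first $q$ hyperbolic planes. Step 2 ended with $\F_{\ell+1}$.

Let $n\ge1$, and let $V'$ be the sum of $V$ and the planes $\langle y_j,y_j^*\rangle$ with $j\le n$. Expand along $z_{q+1}\wedge V'$, whose characters are indexed by $u\in V'(F)$. The anisotropic $u$ contribute nothing. The integration over the $y_j\wedge z_{q+1}$ forces $(u,y_j)=0$ for $j<n$ and fixes $(u,y_n)\ne0$. The group
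\[Y=\exp\bigl(y_n\wedge(V\oplus\langle y_1,\dots,y_{n-1}\rangle)\bigr)\]
acts simply transitively on the isotropic vectors satisfying these conditions, and the character is trivial on $Y$. One of these vectors is a multiple of $y_n^*$; call it $z_{q+2}$. Collapsing the sum with the integral gives $\F_q(\eta)=\int_{Y(\A)}\F_{q+1}(y\cdot\eta)\,dy$, which is a transform.

Finally expand $\F_{a-1}$ along $z_a\wedge V$. The zero vector gives $\eta^{\rm Wh}$, and anisotropic vectors give zero. A non-zero isotropic vector prolongs the chain, and we expand again. This process ends in Bessel coefficients of length greater than $\ell$ or in constant terms with $p>a$, all of which vanish.

All the groups $Y$ are normalized by $G(V)$, with Jacobian one.
\end{proof}

\section{Residual representations and their descent}\label{s:res}

In this section we assume (H1), (H2) and
\[\mathcal L:=L^S(\h,\tau\times\tau'^\vee)\ne0.\]
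Put $k=\dim V$, $k'=\dim W-1$ and $a=k+k'=2\ell+2$. By Witt's theorem $V_2=W\oplus H^k$ has the form \eqref{spaces}. Write $G_2=G(V_2)$.

Every summand $\varrho$ of $\tau$ or $\tau'$ satisfies $\varrho\cong\varrho^\vee\omega$, and $\tau_i\not\cong\tau'_j$ by (E4). All summands have even rank. For $\tau'_j$ this follows from the pole of the exterior square \cite{JS90}. For $\tau_i$, formula \eqref{M} shows that $M(s,\tau_i\otimes\pi)$ has a pole at $s=1$, so odd rank would contradict (E1) and (H2).

\subsection{Residues of Eisenstein series}
Put $\Pi=\tau'[-\h]\boxplus\tau[-1]$, realized by Eisenstein series in this order. Its local induced representations are irreducible, because the exponents differ by less than $1$ \cite{MW89}. Let
\[J_v\subset\tau_v[-\h]\rtimes\sigma_v,\qquad J'_v\subset\tau'_v[-\h]\rtimes\pi_v,\qquad J''_v\subset\Pi_v\rtimes\pi_v\]
be the unique irreducible subrepresentations. The representations of general linear groups are taken in their Whittaker models. Put $J=\otimes J_v$.

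\begin{proposition}\label{res}
The Eisenstein series attached to $\tau[\h+z]\otimes\sigma$, to $\tau'[\h+z]\otimes\pi$ and to $(\tau[1]\boxplus\tau'[\h])[z]\otimes\pi$ have poles at $z=0$ of orders $r$, $r'$ and $r+r'$. Their leading terms form square-integrable representations $\J(\sigma)$, $\J'$ and $\J''$. The cuspidal components of these are supported on the permutations of the inducing data with all exponents negated. The maps $\CT_k$, $\CT_{k'}$ and $\CT_a$ send the leading term of $\Eis(f)$ to that of $Mf$, and identify the three spaces with $\otimes J_v$, $\otimes J'_v$ and $\otimes J''_v$.
\end{proposition}

\begin{proof}
View each series as induced from cuspidal data $\varrho_1[x_1+z]\otimes\dots\otimes\varrho_n[x_n+z]\otimes\mu$. The point $z=0$ lies in the closed positive chamber. As the $\varrho_i$ are distinct, (E2) shows that the only singular rank one operators are the $M(x_i+z,\varrho_i\otimes\mu)$. So $z^n\Eis$ is holomorphic at $0$, and only the Weyl elements which change all $n$ signs contribute to its cuspidal components there. This gives the cuspidal support, square-integrability by Langlands' criterion, and the formula for the constant term.

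The constant term map is injective because it determines all cuspidal components. The scalar in \eqref{M} has a pole of order exactly $n$, since $\mathcal L\ne0$. The local operators converge, and their images are the Langlands subrepresentations.
\end{proof}

We use these identifications from now on. Inverting the Jacquet integral and applying the intertwining operator of $\GL_a$ gives an isomorphism $\Pi_v\cong\tau_v[-1]\times\tau'_v[-\h]$. It induces an embedding
\[\iota_v:J''_v\hookrightarrow\tau_v[-1]\rtimes J'_v.\]
Let $\eta=\otimes\eta_v\in\J''$ be the normalized spherical vector outside $S$. By induction in stages, the part of $\CT_k\eta$ with exponent $-1$ lies in $\tau[-1]\rtimes\J'$. This part equals
\begin{equation}\label{iota}
\mathcal L\cdot\bigotimes_{v\in S}\iota_v(\eta_v).
\end{equation}
Indeed, it is determined by the corresponding constant term of the Eisenstein series in $\Pi$. That term carries the factor $L^S(\h,\tau'\times\tau^\vee)/L^S(\frac32,\tau'\times\tau^\vee)$, while the Whittaker coefficient carries $1/L^S(\frac32,\tau'\times\tau^\vee)$.

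\subsection{Unramified computation}

\begin{lemma}\label{unr}
Let $v\notin S$.
\begin{enumerate}
\item If $A$ is a subquotient of $\chi_1\!\circ\!\det_{m_1}\times\dots\times\chi_n\!\circ\!\det_{m_n}\rtimes\,\omega_v$, on a split even $\GSpin$ group, then $\D_jA=0$ for $j\ge n$.
\item Every irreducible unramified subquotient of $\D_\ell J''_v$ is isomorphic to $J_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
After an unramified twist we may work with special orthogonal groups. Let $A$ be a representation of an even one, and let $j\ge1$. We claim that $\D_j(\chi\circ\det_m\rtimes A)$ has a filtration with two pieces. One is induced from $\D_jA$, and the other is $\chi\circ\det_{m-1}\rtimes\D_{j-1}A$. This is a case of \cite[Chapter 5]{GRS}, and can be seen as follows.

Filter by the orbits of isotropic $m$-planes $X$. As in Theorem~\ref{RS}, we need $X\cap E_j=0$. For $x\in X\cap E_i^\perp$, the element $\exp(e_i\wedge x)$ preserves $X$ and acts trivially on $X^\perp/X$. It therefore acts trivially on the inducing representation, so we need $(x,e_{i+1})=0$. Hence $X\cap e_1^\perp$ is orthogonal to the whole chain. This leaves two orbits, according as $X\perp e_1$ or not, and they give the two pieces. In the second, the modulus characters contribute $|\det|^j$ and the Jacobian contributes $|\det|^{-j}$.

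It follows that if $\D_jA=0$ for all $j\ge1$, and we induce with $n$ further blocks, then $\D_j=0$ for $j>n$. Moreover $\D_n$ is obtained by shortening each block by one and replacing $A$ by $\D_0A$. For $A=\chi\circ\det_m\rtimes1$ on $\SO(H^m)$ neither orbit exists, and $\D_0A=\chi\circ\det_{m-1}\rtimes1$. This proves (1).

If $V_v$ is split, then up to $\theta$ the representation $J''_v$ is a subquotient as in (1), with $k/2$ blocks of size $3$ and $k'/2$ blocks of size $2$. This gives (2) in that case.

If $V_v$ is not split, let $\epsilon$ be the unramified quadratic character. One block of size $3$ is now replaced by the spherical constituent $\Theta$ of $|\cdot|\times\epsilon|\cdot|\rtimes1$ on $\SO(4,2)$. It is a subquotient both of $\epsilon|\cdot|\rtimes1_{\SO(3,1)}$ and of $|\cdot|\rtimes\epsilon_{\SO(3,1)}$, where $\epsilon$ is composed with the spinor norm. By the claim, $\D_1$ takes these to the distinct characters $1$ and $\epsilon$ of $\SO_3$, and $\D_2$ kills them. So $\D_j\Theta=0$ for $j\ge1$.

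Comparing the Jacquet modules of the same two representations along $P_1$, we see that the constituents of that of $\Theta$ are among $\epsilon|\cdot|^{-1}\otimes1$ and $|\cdot|^{-1}\otimes\epsilon$. As $\D_1\Theta=0$, the Jacquet module of $\D_0\Theta$ is the same space, with the exponent shifted by $\h$. So every unramified subquotient of $\D_0\Theta$ has parameter $\{|\cdot|^{\pm1/2},\epsilon|\cdot|^{\pm1/2}\}$, and (2) follows.
\end{proof}

\subsection{The first descent}
For $I\subset\{1,\dots,r\}$ put $\tau_I=\boxplus_{i\in I}\tau_i$.

\begin{proposition}\label{desc}
Let $\eta\in\J''$ and $\xi=\D_\ell\eta$.
\begin{enumerate}
\item $\eta$ satisfies the hypotheses of Lemmas~\ref{CT} and~\ref{DD}. The only terms of $\CT_p\eta$ that contribute to $\CT_p\xi$ are those whose $\GL_p$-part has the cuspidal support of some $\tau_I[-1]$.
\item $\xi$ and all its derivatives are square-integrable.
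\item If $v\notin S$ and $\eta$ is $K_v$-fixed, then $\xi$ generates $J_v$ or $0$ under $G_2(F_v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Clearly $\CT_p\eta=0$ for $p>a$. Each $\CT_q\eta$ is a sum of terms in which some $\tau_i[-1]$ and some $\tau'_j[-\h]$ lie on $\GL_q$. The $\GSpin$ part of such a term has negative exponents, so it lies in the discrete spectrum.

Choose $u\notin S$ at which $V$ is split and the quadratic character $\omega_\varrho\,\omega^{-\mathrm{rank}(\varrho)/2}$ is trivial for every summand $\varrho$. Here $\omega_\varrho$ is the central character. The Satake parameter of each $\varrho_u$ then consists of pairs $\{\chi,\omega_u\chi^{-1}\}$. Since $J''_u$ is irreducible and spherical, every constituent of the $\GSpin$ part is spherical at $u$. Up to $\theta$, it is as in Lemma~\ref{unr}(1) with $n\le\ell+1$, and with $n\le\ell$ if some $\tau'_j$ lies on $\GL_q$. This proves (1).

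(2) Let $\rho$ be the half sum of the positive roots of $G_2$, and let $\lambda=(-\h,\dots,-\h)$. By (1) and Lemma~\ref{CT}, the split centre of each maximal Levi subgroup acts on the constant term of $\xi$ with absolute value $t^{\rho+\lambda}$.

On a Siegel set, $\xi$ and its derivatives are $O(t^{\rho+\lambda+\sum n_\alpha\alpha})$ for some $n_\alpha\ge0$, where $\alpha$ runs over the simple roots. Fix $\alpha$. The constant term along the corresponding maximal parabolic satisfies this bound with $n_\alpha=0$, by its equivariance. So does its difference from $\xi$, by \cite[I.2.10]{MW}. Treating each $\alpha$ in turn gives the bound $t^{\rho+\lambda}$. This suffices, since all coefficients of $\lambda$ in the simple roots are negative.

(3) By Lemma~\ref{unr}(2), $\xi$ is killed by a power of the maximal ideal of the spherical Hecke algebra attached to $J_v$. Hecke operators are normal on $L^2$, so $\xi$ is an eigenvector. A spherical eigenvector in a unitary representation generates an irreducible one.
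\end{proof}

\subsection{Exclusion of cusp forms}
Let $J_I$ be the tensor product of the Langlands subrepresentations of $\tau_{I,v}[-\h]\rtimes\sigma_v$.

\begin{proposition}\label{rigid}
If $I\ne\emptyset$, no cuspidal representation is isomorphic to $J_I$.
\end{proposition}

\begin{proof}
Take $i\in I$. The operator $M(s,\tau_i\otimes J_I)$ is the continuation of a product of local operators, so it depends only on the isomorphism class of $J_I$. By (E1) it suffices to show that it has a double pole at $s=\h$.

Let $q=\otimes q_v:\tau_I[\h]\rtimes\sigma\to J_I$ be the quotient map. Then $M(s,\tau_i\otimes J_I)\,q=q\,C(s)B(s)A(s)$, for the standard operators
\begin{align*}
\tau_i[s]\times\tau_I[\h]\rtimes\sigma&\xrightarrow{A}\tau_I[\h]\times\tau_i[s]\rtimes\sigma\\
&\xrightarrow{B}\tau_I[\h]\times\tau_i[-s]\rtimes\sigma\xrightarrow{C}\tau_i[-s]\times\tau_I[\h]\rtimes\sigma .
\end{align*}
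By (E2), $A(s)$ is holomorphic and invertible at $\h$. On $K^S$-fixed vectors, the scalar factor \eqref{M} of $B(s)$ has a simple pole at $\h$, because $\mathcal L\ne0$. The scalar factor of $C(s)$ is
\[L^S(s+\h,\tau_I\times\tau_i^\vee)/L^S(s+\tfrac32,\tau_I\times\tau_i^\vee),\]
and it also has a simple pole. For $v\in S$ the operators $B_v$ and $C_v$ converge at $\h$. There $q_vC_vB_v$ is the long intertwining operator of the standard module $(\tau_{I,v}\times\tau_{i,v})[\h]\rtimes\sigma_v$, so it is non-zero. Hence the pole is double.
\end{proof}

Let $\HH$ be the closure of $\D_\ell\J''$ in $L^2$. Let $\HH_J$ be its $J$-isotypic part, with orthogonal projection $\pr_J$. Write $\pr_\sigma$ for the projection onto $\bigoplus_n\sigma_n$.

\begin{proposition}\label{spec}
The smooth vectors of $\HH_J$ lie in $\bigoplus_n\J(\sigma_n)$. For $\xi\in\D_\ell\J''$ we have $\CT_k\pr_J\xi=\pr_\sigma\CT_k\xi$.
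\end{proposition}

\begin{proof}
A dense invariant space of smooth vectors in a unitary representation is dense in the smooth topology \cite{P}. So the description of the constant terms in Proposition~\ref{desc}(1) extends to $\HH^\infty$. In particular the $\GL_k$-part of $\CT_k\HH^\infty$ lies in $\tau[-\h]$.

A non-zero cuspidal component of a copy of $J$ in $\HH$ therefore gives an embedding $J\hookrightarrow\tau_I[-\h]\rtimes\Sigma$, with $\Sigma$ cuspidal and $I$ possibly empty. Realize $\Sigma_v$ as the Langlands subrepresentation of $\delta_1[-x_1]\times\dots\rtimes\sigma_0$, with $x_1>x_2>\dots>0$. The exponents of $J_v$ are bounded by its Langlands parameter \cite[IV.4, XI.2]{BW}, so along any $P_p$ they have average at least $-\h$. Hence $x_1\le\h$. Uniqueness of Langlands data now gives $\Sigma\cong J_{I^c}$. By Proposition~\ref{rigid}, $I^c=\emptyset$ and $\Sigma\cong\sigma$.

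Thus a vector of $\HH_J^\infty$ is determined by $\CT_k$, which lies in the socle of $\mathcal Y=\tau[-\h]\rtimes\bigoplus\sigma_n$. By Proposition~\ref{res} the vector has the same cuspidal components as an element of $\bigoplus\J(\sigma_n)$, and so equals it.

It remains to see that $\pr_\sigma\CT_k$ kills the smooth vectors of $\HH\ominus\HH_J$. Let $\mathcal Y_0\subset\mathcal Y$ be the $K$-finite part of their image. A $K$-finite functional on $\mathcal Y_0$ pulls back to a continuous functional that is $K$-finite and finite under the centre of the enveloping algebra. Such a functional is fixed by convolution with a test function, so it is represented by a vector. Hence the Hermitian dual of $\mathcal Y_0$ embeds in $\HH\ominus\HH_J$. It is therefore semisimple, and so is $\mathcal Y_0$. But the socle of $\mathcal Y$ is $J$-isotypic, and $J$ does not occur in $\HH\ominus\HH_J$. So $\mathcal Y_0=0$.
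\end{proof}

\section{The period formula}\label{s:B}

\subsection{The local forms}
This subsection involves only $(\pi_v,\sigma_v,\tau_v,\tau'_v)$. We fix once and for all the rational elements that identify the various parabolic subgroups and chains, and omit them from the notation.

Call a linear form $\Lambda$ on $J''_v$ \emph{unitary} if $\Lambda=\lambda\circ T$, where $T$ is a $G_2(F_v)$-map to the smooth vectors of a unitary representation and $\lambda$ is continuous. In that case put
\[\Lambda^J=\lambda\circ\pr_{J_v}\circ\,T.\]
This does not depend on $(T,\lambda)$. By taking a direct sum, it is enough to check this for $\Lambda=0$. Then $\lambda$ kills the smooth vectors of the closure of the image of $T$, by \cite{P}, and that closure is stable under $\pr_{J_v}$.

Evaluation at the identity, in $G(V_3)$ and in the Whittaker model of $\Pi_v$, is a map $J''_v\to\pi_v$. Let $\Lambda_v:J''_v\to\pi_v$ be its local transform, as in the first term of Lemma~\ref{DD}. It is non-zero, since local transforms are injective. Put $\Lambda_{v,\varphi}=\langle\Lambda_v(\cdot),\varphi\rangle$ for $\varphi\in\pi_v$.

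Suppose that $b_v$ is a non-zero Bessel functional on $\pi_v\times\sigma_v$. We try to define continuous maps $z_v:J_v\to\pi_v$ and $z'_v:J'_v\to\sigma_v$ by
\begin{equation}\label{z}
\langle z_v(M_vf),\varphi\rangle=Z_v(\h,f,\varphi;\bar b_v),\qquad
\langle z'_v(M_vf'),\varphi'\rangle=Z_v(\h,f',\varphi';b_v),
\end{equation}
where $M_v=M_v(\h)$ and the right sides are defined by analytic continuation. Given $z'_v$, apply the local transform of Lemma~\ref{CT} to $\eta\mapsto(1\otimes z'_v)(\iota_v\eta(1))$. This yields a $G_2(F_v)$-map
\[\kappa_v:J''_v\to\tau_v[-\h]\rtimes\sigma_v.\]

\begin{definition}\label{beta}
Suppose that $b_v$, $z_v$ and $z'_v$ exist, that $\kappa_v$ takes values in $J_v$, and that $z_v\kappa_v\ne0$. Suppose also that all $\Lambda_{v,\varphi}$ are unitary, and that there is a constant $c_v$ with
\[\Lambda^J_{v,\varphi}(\eta)=c_v\langle z_v\kappa_v(\eta),\varphi\rangle\qquad(\eta\in J''_v,\ \varphi\in\pi_v).\]
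Then we put $\beta_v=c_v|b_v|^2$. In all other cases we put $\beta_v=0$.
\end{definition}

Multiplying $b_v$ by $t$ multiplies $z_v\kappa_v$ by $|t|^2$, so $\beta_v$ does not depend on $b_v$. The proof below shows that all these suppositions hold at the local components of a pair with non-zero period.

\subsection{Proof of Theorem~\ref{B}}
If $\mathcal L=0$, both sides vanish by Theorem~\ref{A}. Assume $\mathcal L\ne0$. Let $\eta=\otimes\eta_v\in\J''$ be the normalized spherical vector outside $S$. We compute
\[Q=\langle\D_{\ell+1}\pr_J\D_\ell\eta,\varphi\rangle\]
in two ways.

\emph{First computation.} The first term of Lemma~\ref{DD} lies in $\pi$. The flag in the second term is the image of the first flag under an element of $G(V_3)(F)$ which acts on $V$ by a reflection. So the second term lies in $\pi^\theta$, which is orthogonal to $\pi$ by (H2). Hence
\begin{equation}\label{first}
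\langle\D_{\ell+1}\D_\ell\eta,\varphi\rangle=\prod_{v\in S}\Lambda_{v,\varphi_v}(\eta_v).
\end{equation}
The form $\langle\D_{\ell+1}(\cdot),\varphi\rangle$ is continuous on $\HH^\infty$. Fix the data away from one place $v\in S$ so that the other factors are non-zero, and use a Sobolev norm at the other archimedean places. Then \eqref{first} shows that each $\Lambda_{v,\varphi_v}$ is unitary.

Since $\Lambda^J$ is well defined, inserting $\pr_{J_v}$ on the left of \eqref{first} replaces the factor at $v$ by $\Lambda^J_{v,\varphi_v}$. We do this for each $v\in S$ in turn. By Proposition~\ref{desc}(3), the product of these projections acts on $\D_\ell\eta$ as $\pr_J$. Therefore
\begin{equation}\label{Q1}
Q=\prod_{v\in S}\Lambda^J_{v,\varphi_v}(\eta_v).
\end{equation}

\emph{The case of vanishing periods.} Suppose that $\PP$ vanishes on the $K^S$-fixed vectors of every $\pi\times\sigma_n$. By Theorem~\ref{RS}, $\pr_\sigma\D$ kills the $K^S$-fixed vectors of $\J'$. Lemma~\ref{CT} and Proposition~\ref{desc}(1) give $\pr_\sigma\CT_k\D_\ell\eta=0$. Then Proposition~\ref{spec} gives $\pr_J\D_\ell\eta=0$. So $Q=0$ for all data. By \eqref{Q1} there is a place $v\in S$ at which all $\Lambda^J_{v,\varphi}$ vanish. There $\beta_v=0$, and the theorem holds.

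\emph{Second computation.} In the remaining case write $\PP=p_n\prod_{v\in S}b_v$ on the $K^S$-fixed vectors of $\pi\times\sigma_n$, with some $p_n\ne0$. Take $(\varrho,\mu,\nu)=(\tau,\sigma_n,\pi)$ in \eqref{eRS} for such an $n$. The quotient of $L$-functions has a pole of order exactly $r$ at $\h$. By Proposition~\ref{res}, $Z_S$ is holomorphic there, and its value is given by a continuous map to $\pi$ that depends only on $\otimes M_vf_v$. By the last assertion of Theorem~\ref{RS} the same holds for each $Z_v$. So $z_v$ exists and is non-zero, and likewise $z'_v$.

Divide the scalar in \eqref{eRS} by the scalar in \eqref{M}. We have
\[L^S(s,\tau\times\tau^\vee)=L^S(s,\tau,\rho_W)L^S(s,\tau,\rho_V),\]
and the first factor has a pole of order $r$ at $1$. So the quotient tends to
\[\mathcal A=\lim_{s\to1/2}\frac{L^S(s+\h,\tau\times\tau^\vee)}{L^S(s,\tau\times\tau'^\vee)L^S(2s,\tau,\rho_W)}=\frac{2^r\,L^S(1,\tau,\rho_V)}{\mathcal L}.\]
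With the roles exchanged we get $\mathcal A'=2^{r'}L^S(1,\tau',\rho_W)/\mathcal L$. Hence, for every $n$ and for $K^S$-fixed factorizable $\xi\in\J(\sigma_n)$ and $\xi'\in\J'$,
\begin{equation}\label{two}
\pr_\pi\D\xi=\mathcal A\,\bar p_n\bigotimes_{v\in S}z_v(\xi_v),\qquad
\pr_{\sigma_n}\D\xi'=\mathcal A'p_n\bigotimes_{v\in S}z'_v(\xi'_v).
\end{equation}

Now combine Proposition~\ref{spec}, Lemma~\ref{CT}, formula \eqref{iota} and the second identity in \eqref{two}. They show that the component of $\pr_J\D_\ell\eta$ in $\J(\sigma_n)$ has constant term
\[\mathcal L\,\mathcal A'p_n\bigotimes_{v\in S}\kappa_v(\eta_v).\]
Each $\kappa_v$ is non-zero, because $z'_v\ne0$ and local transforms are injective. So $\kappa_v$ takes values in $J_v$. Its image is dense there, and hence $z_v\kappa_v\ne0$. The first identity in \eqref{two} gives
\begin{equation}\label{Q2}
Q=\mathcal L\,\mathcal A\mathcal A'\sum_n|p_n|^2\prod_{v\in S}\langle z_v\kappa_v(\eta_v),\varphi_v\rangle .
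\end{equation}
Comparing \eqref{Q1} with \eqref{Q2}, we see that the constants $c_v$ exist and that
\[\sum_n|p_n|^2=\frac{\prod_{v\in S}c_v}{\mathcal L\,\mathcal A\mathcal A'}=\frac{\mathcal L}{2^{r+r'}L^S(1,\tau,\rho_V)L^S(1,\tau',\rho_W)}\prod_{v\in S}c_v .\]
Multiplying by $\prod_{v\in S}|b_v(\varphi_v,\varphi'_v)|^2$ proves the theorem. \qed

\begin{proof}[Proof of Corollary~\ref{Bcor}]
A non-zero period is non-zero on $K^S$-fixed vectors, since a non-zero unramified Bessel functional does not vanish on the spherical vectors. The adjoint values are finite and non-zero by (E4). The local factors of $L(s,\tau\times\tau'^\vee)$ are finite and non-zero at $\h$ by temperedness. So (1) follows from Theorem~\ref{B}. Part (2) follows from (1), because all the pairs in question have the same $\beta_v$.
\end{proof}

\begin{thebibliography}{MW89}
\bibitem[AS]{AS} M. Asgari and F. Shahidi, \emph{Image of functoriality for general spin groups}, Manuscripta Math. 144 (2014).
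\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.
\bibitem[CFK]{CFK} Y. Cai, S. Friedberg and E. Kaplan, \emph{Doubling constructions: global functoriality for non-generic cuspidal representations}, Invent. Math. 238 (2024).
\bibitem[E]{E} M. Emory, \emph{On the global Gan--Gross--Prasad conjecture for general spin groups}, Pacific J. Math. 306 (2020).
\bibitem[GGP]{GGP} W. T. Gan, B. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).
\bibitem[GK]{GK} I. Gelfand and D. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, in Lie groups and their representations, 1975.
\bibitem[GJR]{GJR} D. Ginzburg, D. Jiang and S. Rallis, \emph{On the nonvanishing of the central value of the Rankin--Selberg $L$-functions}, J. Amer. Math. Soc. 17 (2004).
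\bibitem[GJS]{GJS} D. Ginzburg, D. Jiang and D. Soudry, \emph{On correspondences between certain automorphic forms on $\mathrm{Sp}_{4n}$ and $\widetilde{\mathrm{Sp}}_{2n}$}, Israel J. Math. 192 (2012).
\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.
\bibitem[II]{II} A. Ichino and T. Ikeda, \emph{On the periods of automorphic forms on special orthogonal groups and the Gross--Prasad conjecture}, Geom. Funct. Anal. 19 (2010).
\bibitem[J09]{J09} H. Jacquet, \emph{Archimedean Rankin--Selberg integrals}, Contemp. Math. 489 (2009).
\bibitem[J10]{J10} H. Jacquet, \emph{Distinction by the quasi-split unitary group}, Israel J. Math. 178 (2010).
\bibitem[JS81]{JS81} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. 103 (1981).
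\bibitem[JS83]{JS83} H. Jacquet and J. Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. 109 (1983).
\bibitem[JS90]{JS90} H. Jacquet and J. Shalika, \emph{Exterior square $L$-functions}, in Automorphic forms, Shimura varieties, and $L$-functions II, 1990.
\bibitem[JZ14]{JZ14} D. Jiang and L. Zhang, \emph{A product of tensor product $L$-functions of quasi-split classical groups of Hermitian type}, Geom. Funct. Anal. 24 (2014).
\bibitem[JZ20]{JZ20} D. Jiang and L. Zhang, \emph{Arthur parameters and cuspidal automorphic modules of classical groups}, Ann. of Math. 191 (2020).
\bibitem[KMS]{KMS} S. Kato, A. Murase and T. Sugano, \emph{Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. 55 (2003).
\bibitem[L]{L} R. Langlands, \emph{Euler products}, Yale University Press, 1971.
\bibitem[La]{La} E. Lapid, \emph{A remark on Eisenstein series}, Progr. Math. 258 (2008).
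\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{Whittaker--Fourier coefficients of cusp forms on $\widetilde{\mathrm{Sp}}_n$: reduction to a local statement}, Amer. J. Math. 139 (2017).
\bibitem[MaW]{MaoWan} Z. Mao and C. Wan, \emph{A relative trace formula for the orthogonal Gan--Gross--Prasad model and the proof of its fundamental lemma}, arXiv:2611.12724.
\bibitem[MW89]{MW89} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).
\bibitem[MW95]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.
\bibitem[P]{P} N. S. Poulsen, \emph{On $C^\infty$-vectors and intertwining bilinear forms for representations of Lie groups}, J. Funct. Anal. 9 (1972).
\bibitem[Sh90]{Sh90} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990).
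\bibitem[Sh97]{Sh97} F. Shahidi, \emph{On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. 181 (1997).
\bibitem[Y1]{Y} P. Yan, \emph{Rankin--Selberg integrals for $\GSpin$ groups with application to the global Gan--Gross--Prasad conjecture}, arXiv:2508.09066.
\bibitem[Y2]{Yu} P. Yan, \emph{Uniqueness of Bessel models for $\GSpin$ groups}, arXiv:2503.20116.
\bibitem[Y3]{Y26} P. Yan, \emph{Twisted automorphic descent to odd $\GSpin$ groups and applications}, arXiv:2607.25127.
\end{thebibliography}

\end{document}
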